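\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}

\title{Optimal rate in the Vlasov limit for a chain of oscillators with Kac potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

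\begin{document}
\maketitle

\begin{abstract}
We study a chain of $N$ anharmonic oscillators in $\R^d$ with Kac interaction of range $\ell$ and random exchanges of velocity. We prove that its empirical measure approaches the solution of a Vlasov-type equation at rate $N^{-1/(2d+1)}+(N\ell)^{-1/2}$ in Wasserstein distance, for all $1/N\leq\ell\leq1$ and uniformly on bounded time intervals. The previously known rate was $(N\ell)^{-1/(4d+6)}$. We show that both terms are optimal and that the exponential growth in time cannot be avoided. A second estimate is linear, instead of exponential, in the frequency of the exchanges.
\end{abstract}

\section{Model and results}

\subsection{Introduction}

Chains of oscillators with an energy-conserving noise are standard microscopic models of heat conduction \cite{BLR,BBJKO}. Most of the rigorous theory concerns harmonic potentials. Fernandez Montero \cite{FM} introduced an anharmonic chain which is tractable because of its local mean field structure. Each of its $N$ oscillators moves in $\R^d$, interacts with about $N\ell$ neighbors through a Kac potential, and swaps its velocity with one of them at rate $\bar\gamma$. The main theorem of \cite{FM} places the empirical measure of this chain at expected Wasserstein distance $O((N\ell)^{-1/(4d+6)})$ from the solution of a Vlasov-type equation. To our knowledge, this rate has not been improved since.

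In this paper, we show that the optimal rate is
$$N^{-\frac1{2d+1}}+(N\ell)^{-\frac12}.$$
The first term is the cost of approximating a density in dimension $2d+1$ by $N$ points. The second one is the size of the fluctuations of the force acting on one oscillator. In particular, the local empirical measures, which contain only $N\ell$ points, contribute no dimension-dependent error.

We also mention some results for related models. For exchangeable systems with binary collisions, Graham and M\'el\'eard \cite{GM} proved propagation of chaos in total variation with an explicit rate; in the presence of a Vlasov force their result is qualitative. Cortez and Fontbona \cite{CF} obtained Wasserstein rates for Kac-type models by a coupling followed by a decoupling step, which loses a power of $N$. This is the method adapted in \cite{FM}. Norris \cite{Norris} reached the rate of independent samples for the spatially homogeneous hard spheres model. Non-exchangeable systems are treated in \cite{BCW,JPS,LYZ}, but without collisions.

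\subsection{Model and notations}

Let $\T=\R/\Z$ and $E=\R^d\times\R^d$. We write $y=(r,z)=(r,x,v)$ for a point of $\T\times E$. The parameters are an integer $N\geq1$, a range $\ell\in[1/N,1]$ and a frequency $\bar\gamma\geq0$. To the site $i\in\Z/N\Z$ we attach the cell $\Lambda_i=\left(\frac{i-1/2}N,\frac{i+1/2}N\right]\subset\T$. Given two profiles $\phi$ and $\gamma$, define functions on $\T$ by $\Phi_\ell(r)=\ell^{-1}\phi(r/\ell)$ and $\Gamma_\ell(r)=\ell^{-1}\gamma(r/\ell)$ for $|r|\leq1/2$, and set
$$a_{ij}=\frac1N\Phi_\ell\Big(\frac{j-i}N\Big),\qquad b_{ij}=\int_{\Lambda_j}\Gamma_\ell\Big(r-\frac iN\Big)dr.$$
These are the coefficients $\phi_{j-i}$ and $\gamma_{j-i}$ of \cite{FM}.

Each unordered pair $\{i,j\}$ carries an independent Poisson clock of rate $\bar\gamma b_{ij}$. When it rings, the velocities $V^i$ and $V^j$ are exchanged. We allow $i=j$, in which case nothing happens. Between rings, the coordinates $Z^i_t=(X^i_t,V^i_t)$ solve
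\begin{equation}\label{chain}
\dot X^i_t=V^i_t,\qquad \dot V^i_t=-\nabla U(X^i_t)-\sum_ja_{ij}\nabla W(X^i_t-X^j_t).
\end{equation}
The rings form a Poisson random measure $\calN$, whose intensity is denoted by $\nu$. The initial coordinates $Z^i_0$ are independent of each other and of $\calN$, with laws $\lambda_i$. The empirical measure is
$$\mu^N_t=\frac1N\sum_i\delta_{(i/N,Z^i_t)}.$$

For a probability measure $\eta$ on $\T\times E$ with uniform $r$-marginal, define
\begin{align*}
F[\eta](r,x)&=-\nabla U(x)-\int\Phi_\ell(r-r')\nabla W(x-x')\,d\eta(y'),\\
w[\eta](r,A)&=\int\Gamma_\ell(r-r')\1_A(v')\,d\eta(y'),\qquad A\subset\R^d.
\end{align*}
Let $Q(\eta)$ be the law of $(r,x,v)$ when $(r,x)$ is drawn from $\eta$ and then $v$ is drawn from $w[\eta](r,\cdot)$. The limit equation is
\begin{equation}\label{Vlasov}
\partial_t\mu_t+v\cdot\nabla_x\mu_t+F[\mu_t]\cdot\nabla_v\mu_t=\bar\gamma\,(Q(\mu_t)-\mu_t).
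\end{equation}
We abbreviate $F_t=F[\mu_t]$ and $w_t=w[\mu_t]$, and we write $\Theta_{s,t}$ for the flow of $\dot r=0$, $\dot x=v$, $\dot v=F_t(r,x)$. It acts on measures by push-forward.

By a solution of \eqref{Vlasov} we mean the time marginals of a \emph{nonlinear process}. This process starts with law $\mu_0$ and follows $\Theta$. At the times $t$ of a Poisson process of rate $\bar\gamma$, its velocity is replaced by an independent sample from $w_t(r,\cdot)$. Its law at time $t$ is required to be $\mu_t$. Such a process solves the nonlinear martingale problem of \cite{FM}. Conditioning on the last jump gives
\begin{equation}\label{mild}
\mu_t=e^{-\bar\gamma t}\Theta_{0,t}\mu_0+\int_0^t\bar\gamma e^{-\bar\gamma(t-s)}\Theta_{s,t}Q(\mu_s)\,ds.
\end{equation}

For two finite measures of equal mass, $\calW_1(\eta,\eta')$ is the supremum of $\int\varphi\,d(\eta-\eta')$ over $1$-Lipschitz functions $\varphi$, and $\|\eta-\eta'\|_\TV$ is the total mass of $|\eta-\eta'|$.

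\subsection{Results}

Our hypotheses are the following.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item\label{H1} $\nabla U$ and $\nabla W$ are Lipschitz and vanish at $0$.
\item\label{H2} $\phi$ and $\gamma$ are Lipschitz on $\R$, nonnegative, even, supported in $[-1/2,1/2]$ and of integral one.
\item\label{H3} $\mu_0=dr\,f_0(r,dz)$ has uniform $r$-marginal and $\int|z|^2d\mu_0\leq M$.
\end{enumerate}
They are implied by the hypotheses of \cite{FM}; we need neither confinement nor a density. Throughout, $K$ denotes a constant, changing from line to line, which depends only on $d$, $\phi$, $\gamma$, $M$ and the Lipschitz constants in \ref{H1}. It does not depend on $N$, $\ell$, $\bar\gamma$ or time. For completeness, Appendix \ref{AppA} proves the following variant of \cite[Proposition 1]{FM}.

\begin{Prop}\label{wellposed}
Equation \eqref{Vlasov} has a unique solution with locally bounded first moment. It satisfies $\int|z|^2d\mu_t\leq Me^{Kt}$.
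\end{Prop}

We measure the error in the initial laws by
$$\Delta_N=\frac1N\sum_i\calW_1\Big(\lambda_i,\;N\int_{\Lambda_i}f_0(r,\cdot)\,dr\Big).$$
In \cite{FM}, $\lambda_i=f_0(i/N,\cdot)$ and $|f_0(r,z)-f_0(r',z)|\leq C|r-r'|h(z)$ with $\int|z|h<\infty$. In that setting $\Delta_N\leq CN^{-1}\int|z|h$, which is negligible in all the bounds below. Our main result is the following.

\begin{Thm}\label{main}
For all $N\geq1$, $\ell\in[1/N,1]$, $\bar\gamma\geq0$ and $T\geq0$,
$$\E\Big[\sup_{t\leq T}\calW_1(\mu^N_t,\mu_t)\Big]\leq K\left(N^{-\frac1{2d+1}}+(N\ell)^{-\frac12}+\Delta_N\right)e^{K(1+\bar\gamma)T}.$$
\end{Thm}

For $d=1$ and fixed $\ell$, this replaces the rate $N^{-1/10}$ of \cite{FM} by $N^{-1/3}$. The next theorem shows that the rate cannot be improved further.

\begin{Thm}\label{lower}
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\mu_0$ is not singular with respect to the Lebesgue measure. There is $c=c(\mu_0)>0$ such that, for all $N,\ell,\bar\gamma,t$ and all realizations,
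$$\calW_1(\mu^N_t,\mu_t)\geq c\,e^{-\bar\gamma t}N^{-\frac1{2d+1}}.$$
\item Let $U(x)=W(x)=|x|^2/2$. There is $t_0>0$ with the following property. Fix $t\in(0,t_0]$, $\bar\gamma\geq0$ and a function $\theta:[1,\infty)\to[0,\infty)$ tending to $0$ at infinity. There are a compactly supported density $f$ on $E$ and constants $c,n_0>0$ such that, for $f_0(r,\cdot)=\lambda_i=f$,
$$\E\left[\calW_1(\mu^N_t,\mu_t)\right]\geq c\,\theta(N\ell)\,(N\ell)^{-\frac12}\qquad\text{whenever }N\ell\geq n_0.$$
The same bound holds with $\theta=1$ if $f$ is the average of $\delta_0$ and of the uniform law on the unit ball.
\item Let $\ell=1$. There are smooth potentials $U,W$, a constant $c>0$ and densities $f^N$ supported in the unit ball such that, for $f_0(r,\cdot)=\lambda_i=f^N$, all large $N$ and all $\bar\gamma$,
$$\E\left[\calW_1(\mu^N_t,\mu_t)\right]\geq c\qquad\text{at time }t=\log N.$$
\end{enumerate}
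\end{Thm}

By (i), the error is exactly of order $N^{-1/(2d+1)}$ for \emph{every} initial datum considered in \cite{FM}, as soon as $\ell\geq N^{-(2d-1)/(2d+1)}$. The potentials and the densities in (ii) and (iii) satisfy the hypotheses of \cite{FM}. Thus the exponent $1/2$ is optimal in that class, even for a fixed initial datum. For the last example in (ii), both lower bounds apply, and the expected error is of order $N^{-1/(2d+1)}+(N\ell)^{-1/2}$ in the whole range $n_0/N\leq\ell\leq1$. By (iii), the factor $e^{KT}$ in Theorem \ref{main} cannot be replaced by a subexponential one, as long as the constants depend on $\mu_0$ only through $M$.

Both Theorem \ref{main} and the bound of \cite{FM} are exponential in $\bar\gamma$. This dependence can be made linear, at some cost in the second term.

\begin{Thm}\label{fast}
Let $p>2$ be a real number with $p\geq d$. There is a constant $K_p$, depending on $p$ and on the same quantities as $K$, such that for all $N,\ell,\bar\gamma,t$,
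$$\E\left[\calW_1(\mu^N_t,\mu_t)\right]\leq K_p\left(N^{-\frac1{2d+1}}+(1+\bar\gamma)(N\ell)^{-\frac1p}+\Delta_N\right)e^{Kt}.$$
\end{Thm}

In particular, the optimal rate $N^{-1/(2d+1)}$ holds uniformly in $\bar\gamma$ in the range $1+\bar\gamma\leq(N\ell)^{1/p}N^{-1/(2d+1)}$. We leave two questions open. We do not determine the optimal dependence on $\bar\gamma$. We also do not determine whether smoothness of the data improves the term $(N\ell)^{-1/2}$ when $\ell\ll N^{-(2d-1)/(2d+1)}$.

Theorem \ref{main} is proved in Section \ref{SecMF}. We compare the chain with a system in which the force is replaced by its limit, as in the classical synchronous coupling \cite{Sznitman}, while the exchanges are kept exactly. In that system, each particle depends only on a small backward cluster. These clusters are the interaction graphs of \cite{GM}, and Lemma \ref{domination} is a one-sided form of the comparison with independent graphs used there. It shows that the mass of every Borel set fluctuates, up to a constant, no more than for independent particles. This is all that the multiscale method of \cite{DSS,FG} requires, see Appendix \ref{AppB}.

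Theorem \ref{lower} is proved in Section \ref{SecLow}; part (i) is the classical covering argument of \cite{Dudley}. Theorem \ref{fast} is proved in Section \ref{SecFast}. There we use the coupling of \cite{CF,FM} and replace the decoupling step by a variance inequality. A covariance bound for dependent copies of a limit process serves a similar purpose in the recent work \cite{CHL} on the Landau equation.

\section{Mean field limit}\label{SecMF}

We set $n=N\ell$ and $D=2d+1$. The symbol $K_t$ stands for any quantity of the form $Ke^{K(1+\bar\gamma)t}$. By \ref{H2}, the matrices $a$ and $b$ are symmetric and translation invariant, and
\begin{equation}\label{coefficients}
a_{ij}+b_{ij}\leq\frac Kn,\qquad\sum_ja_{ij}\leq K,\qquad\sum_jb_{ij}=1.
\end{equation}
For $(r,r')\in\Lambda_i\times\Lambda_j$, put $\Phi^N(r,r')=Na_{ij}$, $\Gamma^N(r,r')=Nb_{ij}$ and
$$\varepsilon(r,r')=|\Phi^N(r,r')-\Phi_\ell(r-r')|+|\Gamma^N(r,r')-\Gamma_\ell(r-r')|.$$
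The functions $\Phi_\ell$ and $\Gamma_\ell$ are $K\ell^{-2}$-Lipschitz and supported in $\{|r|\leq\ell/2\}$. Hence $\varepsilon(r,r')\leq K(n\ell)^{-1}\1_{|r-r'|\leq2\ell}$, and
\begin{equation}\label{kernel}
\sup_r\int\varepsilon(r,r')\,dr'+\sup_{r'}\int\varepsilon(r,r')\,dr\leq\frac Kn.
\end{equation}

For a configuration $\bZ=(Z^i)_i$, let $\|\bZ\|_1=\sum_i(|X^i|+|V^i|)$. The vector field in \eqref{chain} is $K$-Lipschitz for this norm, and the exchanges are linear isometries. Let $\bZ'$ be a second chain, driven by the same clocks on $(s,t]$, with an additional force $\calE^i$ at site $i$. Gronwall's lemma gives
\begin{equation}\label{stability}
\|\bZ_t-\bZ'_t\|_1\leq e^{K(t-s)}\Big(\|\bZ_s-\bZ'_s\|_1+\int_s^t\sum_i|\calE^i_u|\,du\Big).
\end{equation}
In the same way,
\begin{equation}\label{moments}
\|\bZ_t\|_1\leq e^{Kt}\|\bZ_0\|_1,\qquad\sum_i|Z^i_t|^2\leq e^{Kt}\sum_i|Z^i_0|^2.
\end{equation}
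By \eqref{stability} and an optimal coupling of the initial data at each site, replacing $\lambda_i$ by $N\int_{\Lambda_i}f_0(r,\cdot)dr$ changes $\E[\sup_{t\leq T}\calW_1(\mu^N_t,\mu_t)]$ by at most $Ke^{KT}\Delta_N$. We may therefore assume from now on that $Z^i_0$ is the second component of
$$\widetilde Y^i_0=(R^i,Z^i_0),\qquad\text{where the $\widetilde Y^i_0$ are independent with laws }N\1_{r\in\Lambda_i}\,\mu_0.$$

The \emph{reference system} $\widetilde Y^i_t=(R^i,\widetilde X^i_t,\widetilde V^i_t)$ starts from these data. Each particle follows the flow $\Theta$, and velocities are exchanged at the rings of $\calN$. Thus $\widetilde\bZ=(\widetilde X^i,\widetilde V^i)_i$ is a chain with the additional force
\begin{equation}\label{force error}
\calE^i_t=\sum_ja_{ij}\nabla W(\widetilde X^i_t-\widetilde X^j_t)-\int\Phi_\ell(R^i-r')\nabla W(\widetilde X^i_t-x')\,d\mu_t(y').
\end{equation}
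We set $\widetilde\mu^N_t=\frac1N\sum_i\delta_{\widetilde Y^i_t}$ and $\bar\mu_t=\E[\widetilde\mu^N_t]$. The $r$-marginal of $\bar\mu_t$ is uniform, and $\widetilde Y^i_t$ has law $N\1_{r\in\Lambda_i}\bar\mu_t$.

Fix $t$ and a site $i$. Start from the set $\{i\}$ at time $t$ and read the rings backward in time. Whenever a ring $\{k,l\}$ meets the current set, retain this ring and add $k$ and $l$ to the set. Let $C^i_s$ be the set obtained after reading the rings in $(s,t]$. We call $C^i=C^i_0$ the \emph{cluster} of $i$, and the set $H^i$ of retained rings its \emph{history}. By construction, $\widetilde Y^i_t$ is a function of $H^i$ and of $(\widetilde Y^k_0)_{k\in C^i}$. Put
$$\kappa=\E|C^i|,\qquad\pi_t(A)=\frac1N\sum_i\E\left[|C^i|\,\1_A(\widetilde Y^i_t)\right].$$
Notice that $\bar\mu_t\leq\pi_t$. We now state four lemmas, which are proved in Section \ref{SecLemmas}. The first one controls the clusters.

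\begin{Lem}\label{clusters}
We have $\kappa\leq e^{\bar\gamma t}$ and $\int(1+|z|^2)\,d\pi_t\leq K_t$. For every set $I$ of sites,
\begin{equation}\label{hit}
\sum_j\Prb(C^j\cap I\neq\emptyset)\leq\kappa|I|.
\end{equation}
\end{Lem}

Let $i_1,\dots,i_m$ be sites, not necessarily distinct. Denote by $P$ the joint law of $(\widetilde Y^{i_p}_t)_{p\leq m}$ and by $P^\otimes$ the product of its marginals. Under $\Prb^\otimes$, the pairs $(\widetilde Y^{i_p}_t,C^{i_p})$ are taken from $m$ independent copies of the reference system. Let $B$ be the event that two of these $m$ clusters intersect.

\begin{Lem}\label{domination}
Let $\sigma^-=\Prb^\otimes\big((\widetilde Y^{i_p}_t)_{p\leq m}\in\cdot\,,\ B\big)$. Then $P-P^\otimes=\sigma^+-\sigma^-$, where $\sigma^+$ is a nonnegative measure with the same one-particle marginals as $\sigma^-$.
\end{Lem}

The next lemma controls the fluctuations and the mean of $\widetilde\mu^N_t$.

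\begin{Lem}\label{reference}
For every Borel set $A$, $\Var\widetilde\mu^N_t(A)\leq\kappa\,\pi_t(A)/N$. Moreover,
\begin{equation}\label{bias}
\|\bar\mu_t-\mu_t\|_\TV\leq\frac{K_t}n,\qquad\int(1+|z|)\,d|\bar\mu_t-\mu_t|\leq\frac{K_t}{\sqrt n}.
\end{equation}
\end{Lem}

The last one bounds the error on the force.

\begin{Lem}\label{force}
$\frac1N\sum_i\E|\calE^i_t|\leq K_t\,n^{-1/2}$.
\end{Lem}

\subsection{Proof of Theorem \ref{main}}

Write $\Psi_t=\calW_1(\mu^N_t,\mu_t)$.

\medskip
\textit{Step 1: Coupling.} Since $|R^i-i/N|\leq1/N$, inequality \eqref{stability} and Lemma \ref{force} give
$$\E\left[\calW_1(\mu^N_t,\widetilde\mu^N_t)\right]\leq\frac1N+\frac1N\E\|\bZ_t-\widetilde\bZ_t\|_1\leq K_t\,n^{-1/2}.$$

\medskip
\textit{Step 2: Law of large numbers.} Identify $\T\times E$ with $[0,1)\times E\subset\R^D$, which can only increase distances. We apply Proposition \ref{LLN} of Appendix \ref{AppB} with $k=p=D\geq3$, $\pi=\pi_t$ and $m=N/\kappa$. Its assumptions hold by Lemma \ref{reference}, and Lemma \ref{clusters} then gives
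$$\E\left[\calW_1(\widetilde\mu^N_t,\bar\mu_t)\right]\leq K_tN^{-1/D}.$$
By \eqref{bias}, $\calW_1(\bar\mu_t,\mu_t)\leq K_tn^{-1/2}$. Together with Step 1, this yields
\begin{equation}\label{fixed time}
\E[\Psi_t]\leq K_t\big(N^{-1/D}+n^{-1/2}\big).
\end{equation}

\medskip
\textit{Step 3: Supremum in time.} We first bound the variance of $\Psi_t$, which is a $1/N$-Lipschitz function of $\bZ_t$ for $\|\cdot\|_1$. We use two standard inequalities. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by half the sum of its mean square changes when one variable is resampled. The Poincar\'e inequality for Poisson measures \cite[Theorem 18.7]{LP} reads $\Var G(\calN)\leq\int\E|G(\calN+\delta_e)-G(\calN)|^2d\nu(e)$.

By \eqref{stability}, changing $Z^k_0$ into $z'$ changes $\Psi_t$ by at most $Ke^{Kt}|Z^k_0-z'|/N$. Adding a ring $\{i,j\}$ at time $s$ changes it by at most $2e^{Kt}|V^i_s-V^j_s|/N$. Apply the first inequality to $\E[\Psi_t\mid\bZ_0]$, and the second one to $\Psi_t$ given $\bZ_0$. With \eqref{moments}, we obtain
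$$\Var\Psi_t\leq\frac{Ke^{Kt}}{N^2}\Big(\sum_k\E|Z^k_0|^2+\bar\gamma\int_0^t\sum_{i,j}b_{ij}\E|V^i_s-V^j_s|^2ds\Big)\leq\frac{K_t}N.$$
Let $L=\lceil N^{1/D}\rceil$ and $t_q=qT/L$ for $0\leq q\leq L$. Since $\sqrt{(L+1)/N}\leq\sqrt3N^{-d/D}\leq\sqrt3N^{-1/D}$, we deduce from \eqref{fixed time} that
\begin{equation}\label{grid}
\E\Big[\max_q\Psi_{t_q}\Big]\leq\max_q\E[\Psi_{t_q}]+\Big(\sum_q\Var\Psi_{t_q}\Big)^{1/2}\leq K_T\big(N^{-1/D}+n^{-1/2}\big).
\end{equation}

It remains to control the oscillations between grid points. Let $NJ_t$ be the total variation of $s\mapsto\bZ_s$ on $[0,t]$ for the norm $\|\cdot\|_1$. A ring $\{i,j\}$ increases $J$ by $2|V^i-V^j|/N$. Compensating the jumps and using \eqref{moments}, we can write $J_t=\int_0^tj_s\,ds+\calM_t$, where $\calM$ is a martingale and
$$0\leq j_s\leq K(1+\bar\gamma)e^{Ks}\frac{\|\bZ_0\|_1}N,\qquad\E[\calM_T^2]\leq\frac{K_T}N.$$
For $t\in[t_q,t_{q+1}]$ we have $\calW_1(\mu^N_t,\mu^N_{t_q})\leq J_{t_{q+1}}-J_{t_q}$. By Doob's inequality,
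$$\E\Big[\max_q(J_{t_{q+1}}-J_{t_q})\Big]\leq K_T\big(L^{-1}+N^{-1/2}\big).$$
Similarly, bounding the expected total variation of the nonlinear process with Proposition \ref{wellposed}, we get $\calW_1(\mu_t,\mu_{t_q})\leq K(1+\bar\gamma)e^{KT}T/L\leq K_T/L$. These bounds and \eqref{grid} prove the theorem. \qed

\subsection{Proof of the intermediate lemmas}\label{SecLemmas}

\begin{proof}[Proof of Lemma \ref{clusters}]
In reversed time, a set $C$ gains one site at rate at most $\bar\gamma|C|$. Hence $|C^i|$ is dominated by a Yule process of rate $\bar\gamma$ at time $t$, whose law is geometric with mean $e^{\bar\gamma t}$. In particular $\kappa\leq e^{\bar\gamma t}$ and $\E|C^i|^3\leq6e^{3\bar\gamma t}$. The law of $\calN$ is translation invariant, so for every site $k$ and every $q\geq0$,
\begin{equation}\label{transport}
\sum_j\E\left[|C^j|^q\1_{k\in C^j}\right]=\sum_j\E\left[|C^0|^q\1_{k-j\in C^0}\right]=\E|C^0|^{q+1}.
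\end{equation}
Taking $q=0$ and summing over $k\in I$ gives \eqref{hit}.

Let $m_s(r)=\int\Phi_\ell(r-r')|x'|\,d\mu_s(y')$. Then $|F_s(r,x)|\leq K(|x|+m_s(r))$. Jensen's inequality and Proposition \ref{wellposed} give $\int m_s(r)^2dr\leq Me^{Ks}$. Consider
$$\Sigma_s=\sum_{k\in C^i_s}\big(|\widetilde X^k_s|+|\widetilde V^k_s|\big).$$
Both sites of a retained ring at time $s$ belong to $C^i_{s-}$, and $C^i_s\subset C^i_{s-}$. Therefore $\Sigma$ does not increase at rings. Between rings, $\dot\Sigma_s\leq K\Sigma_s+K\sum_{k\in C^i}m_s(R^k)$. It follows that
$$|\widetilde Z^i_t|\leq Ke^{Kt}\sum_{k\in C^i}\zeta_k,\qquad\zeta_k=|Z^k_0|+\int_0^tm_s(R^k)\,ds.$$
The variables $\zeta_k$ are independent of $\calN$, and $\frac1N\sum_k\E[\zeta_k^2]\leq Ke^{Kt}$. By the Cauchy--Schwarz inequality and \eqref{transport} with $q=2$,
$$\int|z|^2d\pi_t\leq\frac{Ke^{Kt}}N\sum_k\E[\zeta_k^2]\sum_i\E\left[|C^i|^2\1_{k\in C^i}\right]\leq K_t.$$
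The total mass of $\pi_t$ is $\kappa$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{domination}]
Call a finite set $h$ of rings with distinct times \emph{admissible} for $i$ if the backward exploration of $h$ from $i$ retains all of $h$. Let $C_s(h)$ be the corresponding sets of sites, and
$$\calR(h)=\big\{(s,\{k,l\}):\ 0<s\leq t,\ \{k,l\}\cap C_s(h)\neq\emptyset\big\}.$$
By backward induction on the rings, $H^i=h$ if and only if the restriction of $\calN$ to $\calR(h)$ is $h$. The multivariate Mecke formula \cite[Theorem 4.4]{LP} thus shows that, on admissible sets, $H^i$ has density $e^{-\nu(\calR(h))}$ with respect to $\sum_{q\geq0}\nu^{\otimes q}/q!$.

Let $h_1,\dots,h_m$ be admissible for $i_1,\dots,i_m$, with pairwise disjoint clusters $C_0(h_p)$. Both sites of a ring of $h_p$ lie in $C_0(h_p)$, so this ring does not belong to $\calR(h_{p'})$ for $p'\neq p$. Hence $H^{i_p}=h_p$ for all $p$ if and only if the restriction of $\calN$ to $\bigcup_p\calR(h_p)$ is $\bigcup_ph_p$. By the same formula, the joint density of the histories at $(h_1,\dots,h_m)$ is
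$$\exp\Big(-\nu\Big(\bigcup_p\calR(h_p)\Big)\Big)\geq\prod_pe^{-\nu(\calR(h_p))}.$$
The right-hand side is their joint density under $\Prb^\otimes$.

Given these histories, the variables $\widetilde Y^{i_p}_t$ are functions of disjoint families of initial data. They are thus conditionally independent, with the same conditional laws as under $\Prb^\otimes$. We conclude that
$$P\geq\Prb^\otimes\big((\widetilde Y^{i_p}_t)_{p\leq m}\in\cdot\,,\ B^c\big)=P^\otimes-\sigma^-.$$
So $\sigma^+=P-P^\otimes+\sigma^-$ is nonnegative. It has the same marginals as $\sigma^-$ because $P$ and $P^\otimes$ have the same marginals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reference}]
Apply Lemma \ref{domination} to the pair $(i,j)$, and call $B_{ij}$ the corresponding event. The covariance of $\1_A(\widetilde Y^i_t)$ and $\1_A(\widetilde Y^j_t)$ is at most
$$\sigma^+(A\times A)\leq\sigma^+(A\times(\T\times E))=\Prb^\otimes(\widetilde Y^i_t\in A,\ B_{ij}).$$
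Condition on the first copy and use \eqref{hit}. The sum over $j$ is then at most $\kappa\,\E[|C^i|\1_A(\widetilde Y^i_t)]$. Summing over $i$ proves the variance bound.

Each site takes part in rings at total rate $\bar\gamma$. Conditioning on the last ring involving $i$ and averaging over $i$, we find that $\bar\mu_t$ satisfies
$$\bar\mu_t=e^{-\bar\gamma t}\Theta_{0,t}\mu_0+\int_0^t\bar\gamma e^{-\bar\gamma(t-s)}\Theta_{s,t}\widetilde Q_s\,ds,\qquad\widetilde Q_s=\frac1N\sum_{i,j}b_{ij}\Law(R^i,\widetilde X^i_s,\widetilde V^j_s).$$
The flow $\Theta$ is the same as in \eqref{mild}, so $\|\bar\mu_t-\mu_t\|_\TV\leq\bar\gamma\int_0^t\|\widetilde Q_s-Q(\mu_s)\|_\TV\,ds$.

Define $Q^N$ as $Q$, with the kernel $\Gamma^N$ in place of $\Gamma_\ell$. Then $Q^N(\bar\mu_s)$ is obtained from $\widetilde Q_s$ by replacing the law of each pair $(\widetilde Y^i_s,\widetilde Y^j_s)$ by the product of its marginals. By Lemma \ref{domination} at time $s$, \eqref{coefficients} and \eqref{hit},
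$$\|\widetilde Q_s-Q^N(\bar\mu_s)\|_\TV\leq\frac2N\sum_{i,j}b_{ij}\Prb^\otimes(B_{ij})\leq\frac{Ke^{2\bar\gamma s}}n.$$
Next, $\|Q^N(\bar\mu_s)-Q(\bar\mu_s)\|_\TV\leq K/n$ by \eqref{kernel}. Finally, the measures $w[\,\cdot\,](r,\cdot)$ are probabilities and the $r$-marginals are uniform, so
$$\|Q(\bar\mu_s)-Q(\mu_s)\|_\TV\leq\|\bar\mu_s-\mu_s\|_\TV+\int\|w[\bar\mu_s](r,\cdot)-w_s(r,\cdot)\|_\TV\,dr\leq2\|\bar\mu_s-\mu_s\|_\TV.$$
Gronwall's lemma gives the first bound in \eqref{bias}. The second one follows by the Cauchy--Schwarz inequality, since $\bar\mu_t$ and $\mu_t$ have second moments at most $K_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{force}]
We omit the time index. Set $h_j(x,x')=\nabla W(x-x')-\E[\nabla W(x-\widetilde X^j)]$ and split $\calE^i=A^i_1+A^i_2+A^i_3$, where
\begin{align*}
A^i_1&=\sum_ja_{ij}h_j(\widetilde X^i,\widetilde X^j),\\
A^i_2&=\int\big(\Phi^N(R^i,r')-\Phi_\ell(R^i-r')\big)\nabla W(\widetilde X^i-x')\,d\bar\mu(y'),\\
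A^i_3&=\int\Phi_\ell(R^i-r')\big(\nabla W(\widetilde X^i-x')-\nabla W(\widetilde X^i)\big)\,d(\bar\mu-\mu)(y').
\end{align*}
We could insert $\nabla W(\widetilde X^i)$ in the last line because $\bar\mu$ and $\mu$ have the same $r$-marginal. By \eqref{kernel} and \eqref{bias},
$$\frac1N\sum_i\E|A^i_2|\leq\frac Kn\int|x|\,d\bar\mu\leq\frac{K_t}n,\qquad\frac1N\sum_i\E|A^i_3|\leq K\int|x'|\,d|\bar\mu-\mu|\leq\frac{K_t}{\sqrt n}.$$

For $A^i_1$, notice that $|h_j(x,x')|\leq u_j(x'):=K(|x'|+\E|\widetilde X^j|)$ for all $x$. Apply Lemma \ref{domination} to the triple $(i,j,k)$, with event $B_{ijk}$. The function $h_j(x,x')\cdot h_k(x,x'')$ has integral zero under $P^\otimes$, and it is bounded in absolute value by $\frac12(u_j(x')^2+u_k(x'')^2)$. Since $\sigma^+$ and $\sigma^-$ have the same marginals,
$$\E\left[h_j(\widetilde X^i,\widetilde X^j)\cdot h_k(\widetilde X^i,\widetilde X^k)\right]\leq\E^\otimes\left[\big(u_j(\widetilde X^j)^2+u_k(\widetilde X^k)^2\big)\1_{B_{ijk}}\right].$$
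By symmetry between $j$ and $k$,
$$\sum_i\E|A^i_1|^2\leq2\sum_j\sum_{i,k}a_{ij}a_{ik}\,\E^\otimes\left[u_j(\widetilde X^j)^2\1_{B_{ijk}}\right].$$
Fix $j$ and condition on the second copy, which carries $\widetilde X^j$ and $C^j$. The event $B_{ijk}$ is the union of three events, and we bound the sum over $i,k$ for each of them with \eqref{coefficients} and \eqref{hit}.
\begin{itemize}
\item For $C^i\cap C^j\neq\emptyset$, use $a_{ij}\sum_ka_{ik}\leq K/n$. The sum is at most $K\kappa|C^j|/n$.
\item For $C^k\cap C^j\neq\emptyset$, use $\sum_ia_{ij}a_{ik}\leq K/n$. The sum is at most $K\kappa|C^j|/n$.
\item For $C^i\cap C^k\neq\emptyset$, use $a_{ik}\leq K/n$ and $\sum_ia_{ij}\leq K$. The sum is at most $K\kappa^2/n$.
\end{itemize}
Therefore, by Lemma \ref{clusters},
$$\frac1N\sum_i\E|A^i_1|^2\leq\frac{K\kappa^2}n\cdot\frac1N\sum_j\E\left[|C^j|\,u_j(\widetilde X^j)^2\right]\leq\frac{K_t}n.$$
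The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Optimality of the rate}\label{SecLow}

This section proves Theorem \ref{lower}. If $U$ and $W$ are even and $\mu_0$ is invariant under $z\mapsto-z$, then so is $\mu_t$, by uniqueness in Proposition \ref{wellposed}. We use this remark in parts (ii) and (iii).

\subsection{The term $N^{-1/(2d+1)}$}

By assumption, $\mu_0$ dominates a measure $\eta$ of mass $m>0$ whose density is bounded by some constant $A$. The flow $\Theta$ preserves the Lebesgue measure, so $\Theta_{0,t}\eta$ has the same two properties. Let $\omega_D$ be the volume of the unit ball of $\R^D$ and $\rho=(m/(2A\omega_DN))^{1/D}$. The balls of radius $\rho$ around the $N$ atoms of $\mu^N_t$ have total $\Theta_{0,t}\eta$-mass at most $m/2$. By \eqref{mild}, $\mu_t\geq e^{-\bar\gamma t}\Theta_{0,t}\eta$. Testing against the distance to the set of atoms gives $\calW_1(\mu^N_t,\mu_t)\geq e^{-\bar\gamma t}m\rho/2$. This is (i).

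\subsection{The term $(N\ell)^{-1/2}$}

Let $U=W=|x|^2/2$ and $t\leq1$. Let $\mathsf u_\rho$ be the uniform law on the ball of $E$ with center $0$ and radius $\rho$. We consider a symmetric probability measure $f\geq\frac12\mathsf u_1$ supported in the closed unit ball, and take $f_0(r,\cdot)=\lambda_i=f$.

\medskip
\textit{Step 1: Linear structure.} By symmetry, $F_t(r,x)=-2x$. The force in the chain is
$$-2X^i+\sum_jc_{ij}X^j,\qquad c_{ij}=a_{ij}+\Big(1-\sum_ka_{ik}\Big)\1_{i=j}.$$
By \eqref{coefficients} and \eqref{kernel}, $|c_{ij}|\leq K/n$. The row $c_i=(c_{ij})_j$ has sum one and at most $2n$ nonzero entries. Hence $\sum_j|c_{ij}|\leq K$ and $\|c_i\|_2\geq(2n)^{-1/2}$.

The $d$ coordinates evolve separately. In Steps 1 and 2, $X^i$ and $V^i$ denote first coordinates, and $\xi^k=(X^k_0,V^k_0)\in\R^2$. Given $\calN$, the chain and the reference system are linear, with propagators $\mathsf A_{s,t}$ and $\widetilde{\mathsf A}_{s,t}$ on $\R^{2N}$. These are products of permutation matrices and of exponentials of matrices whose absolute row and column sums are bounded by $K$. So their operator norms for the $1$-, $2$- and $\infty$-norms are at most $K$. In particular, $|V^i_t|$ and $|\widetilde V^i_t|$ are bounded by a deterministic constant $K_0$. With $\mathsf C(\mathbf x,\mathbf v)=(0,c\,\mathbf x)$, Duhamel's formula reads
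$$\mathsf A_{0,t}-\widetilde{\mathsf A}_{0,t}=\int_0^t\widetilde{\mathsf A}_{s,t}\,\mathsf C\,\mathsf A_{0,s}\,ds.$$
The norm of $\mathsf C$ from the $1$-norm to the $\infty$-norm is at most $K/n$. Thus, for a fixed site $i$,
\begin{equation}\label{linear}
V^i_t=\widetilde V^i_t+\sum_k\beta_k\cdot\xi^k,\qquad|\beta_k|\leq K/n,
\end{equation}
where the vectors $\beta_k\in\R^2$ depend only on $\calN$.

Let $G$ be the event that no ring involves $i$ before time $t$. It has probability $e^{-\bar\gamma t}$. On $G$, we have $C^i=\{i\}$, $|\widetilde V^i_t|\leq\sqrt2|Z^i_0|$ and
$$V^i_t-\widetilde V^i_t=\int_0^t\cos\big(\sqrt2(t-s)\big)\sum_jc_{ij}X^j_s\,ds.$$
Since $\dot X^j=V^j$, the linear map $\xi\mapsto(X^j_s-X^j_0)_j$ has Euclidean norm at most $Ks$. It follows that $\|\beta-t(c_i,0)\|_2\leq Kt^2\|c_i\|_2$ on $G$. Choose $t_0\leq1$ with $Kt_0\leq1/2$. For $t\leq t_0$ and $n$ large enough depending on $t$, we get
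\begin{equation}\label{spread}
\Big(\sum_{k\neq i}|\beta_k|^2\Big)^{1/2}\geq\frac t{2\sqrt{2n}}-\frac Kn\geq\frac t{4\sqrt n}\qquad\text{on }G.
\end{equation}

\medskip
\textit{Step 2: Convexity.} Let $S=\sum_{k\notin C^i}\beta_k\cdot\xi^k$. Given $\calN$, this variable is symmetric and independent of $(Z^k_0)_{k\in C^i}$, hence of $\widetilde V^i_t$. For a real number $u$ and a symmetric variable $S$,
$$\E|u+S|=\E\max(|u|,|S|)\geq\max(|u|,\E|S|).$$
With \eqref{linear}, this gives
\begin{equation}\label{Jensen}
\E|V^i_t|\geq\E\left[\max\big(|\widetilde V^i_t|,\ \E[\,|S|\mid\calN]\big)\right]-\frac{K\kappa}n.
\end{equation}
The $\xi^k$ are independent, symmetric and bounded by one. Their covariance matrix is bounded below because $f\geq\frac12\mathsf u_1$. With $s^2=\sum_{k\notin C^i}|\beta_k|^2$, we thus have $\E[S^2\mid\calN]\geq s^2/K$ and $\E[S^4\mid\calN]\leq3s^4$. H\"older's inequality yields $\E[\,|S|\mid\calN]\geq s/K$.

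By \eqref{spread}, $\E[\,|S|\mid\calN]\geq2\delta$ on $G$, where $\delta=t/(K\sqrt n)$. On $G\cap\{|Z^i_0|\leq\delta/2\}$ we also have $|\widetilde V^i_t|\leq\delta$. Hence \eqref{Jensen} implies
$$\E|V^i_t|\geq\E|\widetilde V^i_t|+\delta\,e^{-\bar\gamma t}f(|z|\leq\delta/2)-\frac{K\kappa}n.$$
Average over $i$, and test against the bounded $1$-Lipschitz function $\min(|v_1|,K_0)$. The total variation bound in \eqref{bias} allows us to replace $\bar\mu_t$ by $\mu_t$. For $n$ large we have $\delta/2\geq1/n$, and so
\begin{equation}\label{lower final}
\E\left[\calW_1(\mu^N_t,\mu_t)\right]\geq\frac{t\,e^{-\bar\gamma t}}{K\sqrt n}\,f(|z|\leq1/n)-\frac{K_t}n.
\end{equation}

\medskip
\textit{Step 3: Choice of $f$.} For $f=\frac12(\delta_0+\mathsf u_1)$, \eqref{lower final} is the last assertion of (ii). Given $\theta$, set $\bar\theta(u)=u^{-1/4}+\sup_{n\geq u}\theta(n)$, which decreases to $0$. Choose $q_0\geq1$ with $\bar\theta(2^{q_0-1})\leq1/2$, and let
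$$f=\big(1-\bar\theta(2^{q_0-1})\big)\mathsf u_1+\sum_{q\geq q_0}\big(\bar\theta(2^{q-1})-\bar\theta(2^q)\big)\mathsf u_{2^{-q}}.$$
This measure has a density. For $2^{q-1}\leq n<2^q$ with $q\geq q_0$, it satisfies
$$f(|z|\leq1/n)\geq\bar\theta(2^{q-1})\geq\theta(n)+n^{-1/4}.$$
For large $n$, the term $n^{-1/4}$ absorbs the last term of \eqref{lower final}. This proves (ii).

\subsection{Exponential growth in time}

Let $\ell=1$. There is $\lambda>0$ such that, for all large $N$ and all $(x^i)_i$ with mean $\bar x$,
\begin{equation}\label{gap}
\sum_{i,j}a_{ij}|x^i-x^j|^2\geq\lambda\sum_i|x^i-\bar x|^2.
\end{equation}
Indeed, the relevant eigenvalues of the left-hand side are $2\sum_ka_{0k}(1-\cos(2\pi qk/N))$ for $1\leq|q|\leq N/2$. For fixed $q$, they converge to $2\int\phi(r)(1-\cos2\pi qr)\,dr>0$. Large values of $q$ are handled by summation by parts, which gives $|\sum_ka_{0k}\cos(2\pi qk/N)|\leq K/|q|$.

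Take $W(x)=2|x|^2/\lambda$. Let $U$ be smooth, even and positive, equal to $3-|x|^2/2$ for $|x|\leq2$ and to $|x|^2$ for large $|x|$. Let $f^N=\mathsf u_{\epsilon/\sqrt N}$, where $\epsilon$ is a small constant. Denote by $\bar X$ and $\bar V$ the means of the positions and of the velocities. As long as all $|X^i|\leq2$, we have $\dot{\bar X}=\bar V$ and $\dot{\bar V}=\bar X$, and the quantity
$$\mathcal H=\frac12\sum_i\big(|V^i-\bar V|^2-|X^i-\bar X|^2\big)+\frac1\lambda\sum_{i,j}a_{ij}|X^i-X^j|^2$$
is constant. The exchanges affect neither $\bar V$ nor $\mathcal H$. By \eqref{gap}, $\mathcal H\geq\frac12\sum_i|X^i-\bar X|^2$. Initially $\mathcal H\leq K\epsilon^2$, and we fix $\epsilon$ so that this is at most $1/2$. Then $|X^i-\bar X|\leq1$ for all $i$ in this regime. Consequently,
$$\bar X_t=\tfrac12e^t(\bar X_0+\bar V_0)+\tfrac12e^{-t}(\bar X_0-\bar V_0)$$
at least until $|\bar X_t|$ reaches one.

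By the central limit theorem, $N(\bar X_0,\bar V_0)$ converges in law to a nondegenerate Gaussian vector. So the event
$$\left\{N(|\bar X_0|+|\bar V_0|)\leq\tfrac12,\quad N|\bar X_0+\bar V_0|\geq\tfrac14\right\}$$
has probability bounded below for large $N$. On this event, $|\bar X_t|\leq1/2$ up to time $\log N$, and $|\bar X_{\log N}|\geq1/16$. Since $\int x\,d\mu_t=0$ by symmetry, $\calW_1(\mu^N_t,\mu_t)\geq|\bar X_t|$. This proves (iii). \qed

\section{Fast exchanges of velocity}\label{SecFast}

We now prove Theorem \ref{fast}, keeping the initial data $\widetilde Y^i_0$ of Section \ref{SecMF}. Attach to each ring an independent mark $u$, uniform on $[0,1]$. We still write $\calN$ and $\nu$ for the marked measure and its intensity. Let $(\calF_s)$ be the filtration generated by the initial data and the marked rings.

As in \cite[Lemma 3]{CF} and \cite[Lemma 1]{FM}, there are jointly measurable maps $\Pi^i_s(r,\mathbf v,j,u)$ with the following property. For all $s$, $r\in\Lambda_i$ and $\mathbf v\in(\R^d)^N$, if $(j,u)$ has law $b_{ij}\,du$, then $(v^j,\Pi^i_s(r,\mathbf v,j,u))$ is a $\calW_1$-optimal coupling of $\sum_jb_{ij}\delta_{v^j}$ and $w_s(r,\cdot)$. To construct them, select optimal plans measurably and sample their conditional law given $v^j$ by means of $u$.

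Define $\widehat Y^i=(R^i,\widehat X^i,\widehat V^i)$ as follows. It starts from $\widetilde Y^i_0$ and follows the flow $\Theta$. At a ring $(s,\{i,j\},u)$, the velocity $\widehat V^i$ jumps to
$$\Pi^i_s(j,u):=\Pi^i_s(R^i,\widehat{\mathbf V}_{s-},j,u),$$
and $\widehat V^j$ jumps to $\Pi^j_s(i,u)$. These processes are not independent, but at most two of them jump at a time. This suffices for the next lemma.

\begin{Lem}\label{two}
The law of $\widehat Y^i_t$ is $N\1_{r\in\Lambda_i}\mu_t$. For every bounded measurable function $g$ and all real numbers $\alpha_i$,
$$\Var\Big(\sum_i\alpha_ig(\widehat Y^i_t)\Big)\leq2\sum_i\alpha_i^2\Var g(\widehat Y^i_t).$$
\end{Lem}

\begin{proof}
Let $\calN^i$ be the point process of the jump times and new velocities of $\widehat Y^i$. Its $(\calF_s)$-compensator is $\nu^i(ds,dv)=\bar\gamma\,ds\,w_s(R^i,dv)$, which is $\calF_0$-measurable. Hence, given $\calF_0$, $\calN^i$ is a Poisson measure with intensity $\nu^i$ \cite[Chapter II]{JS}. So $\widehat Y^i$ is the nonlinear process conditioned on $r\in\Lambda_i$, which proves the first claim.

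The variable $g(\widehat Y^i_t)$ is a bounded function of $\widetilde Y^i_0$ and $\calN^i$. By the martingale representation theorem for Poisson measures \cite[Chapter III]{JS},
$$g(\widehat Y^i_t)=G_i(\widetilde Y^i_0)+\int\psi^i\,d(\calN^i-\nu^i)=G_i(\widetilde Y^i_0)+\int h^i\,d(\calN-\nu),$$
with $\psi^i$ predictable and square integrable, and integrals over $(0,t]$. Here $h^i(s,\{i,j\},u)=\psi^i(s,\Pi^i_s(j,u))$, and $h^i$ vanishes on the pairs that do not contain $i$. At each point at most two of the $h^i$ are nonzero, so $(\sum_i\alpha_ih^i)^2\leq2\sum_i\alpha_i^2(h^i)^2$. By the independence of the initial data and It\^o's isometry,
\begin{align*}
\Var\Big(\sum_i\alpha_ig(\widehat Y^i_t)\Big)&=\sum_i\alpha_i^2\Var G_i(\widetilde Y^i_0)+\E\int\Big(\sum_i\alpha_ih^i\Big)^2d\nu\\
&\leq2\sum_i\alpha_i^2\Big(\Var G_i(\widetilde Y^i_0)+\E\int(h^i)^2d\nu\Big).
\end{align*}
The last bracket equals $\Var g(\widehat Y^i_t)$.
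\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
Consider the random measures
$$\widehat\mu^N_t=\frac1N\sum_i\delta_{\widehat Y^i_t},\qquad\widehat\rho^i_t=\sum_ja_{ij}\delta_{\widehat X^j_t},\qquad\widehat w^i_t=\sum_jb_{ij}\delta_{\widehat V^j_t}.$$
By Lemma \ref{two}, $\E[\widehat\mu^N_t]=\mu_t$ and $\Var\widehat\mu^N_t(A)\leq2\mu_t(A)/N$. Propositions \ref{wellposed} and \ref{LLN} give
\begin{equation}\label{hat LLN}
\E\left[\calW_1(\widehat\mu^N_t,\mu_t)\right]\leq Ke^{Kt}N^{-1/D}.
\end{equation}
Likewise, by \eqref{coefficients}, $\Var\widehat w^i_t(A)\leq Kn^{-1}\E[\widehat w^i_t(A)]$, and the same holds for $\widehat\rho^i_t$. Apply Proposition \ref{LLN} in $\R^d$ and average over $i$ with Jensen's inequality. This yields
\begin{equation}\label{local LLN}
\frac1N\sum_i\E\left[\calW_1(\widehat\rho^i_t,\E\widehat\rho^i_t)+\calW_1(\widehat w^i_t,\E\widehat w^i_t)\right]\leq K_pe^{Kt}n^{-1/p}.
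\end{equation}

Define $\widehat\calE^i_t$ by \eqref{force error}, with $\widehat X$ in place of $\widetilde X$. The measures $\E\widehat\rho^i_t$ and $\E\widehat w^i_t$ are the $x'$-marginal of $\Phi^N(R^i,r')\,d\mu_t(y')$ and the $v'$-marginal of $\Gamma^N(R^i,r')\,d\mu_t(y')$. Hence
\begin{align*}
|\widehat\calE^i_t|&\leq K\calW_1(\widehat\rho^i_t,\E\widehat\rho^i_t)+K\int\varepsilon(R^i,r')\big(|\widehat X^i_t|+|x'|\big)\,d\mu_t(y'),\\
\calW_1(\widehat w^i_t,w_t(R^i,\cdot))&\leq\calW_1(\widehat w^i_t,\E\widehat w^i_t)+\int\varepsilon(R^i,r')|v'|\,d\mu_t(y').
\end{align*}
By \eqref{kernel} and \eqref{local LLN}, both left-hand sides are at most $K_pe^{Kt}n^{-1/p}$ after taking expectations and averaging over $i$.

At a ring $(s,\{i,j\},u)$,
$$|V^i_s-\widehat V^i_s|\leq|V^j_{s-}-\widehat V^j_{s-}|+|\widehat V^j_{s-}-\Pi^i_s(j,u)|,$$
and symmetrically for $j$. The first terms only permute existing errors. The second term has mean $\calW_1(\widehat w^i_{s-},w_s(R^i,\cdot))$ under $b_{ij}\,du$. Therefore $\mathsf e(t)=\frac1N\E\|\bZ_t-\widehat\bZ_t\|_1$ satisfies
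$$\mathsf e(t)\leq\int_0^t\Big(K\mathsf e(s)+\frac1N\sum_i\E\left[|\widehat\calE^i_s|+\bar\gamma\,\calW_1(\widehat w^i_s,w_s(R^i,\cdot))\right]\Big)ds.$$
By Gronwall's lemma, $\mathsf e(t)\leq K_p(1+\bar\gamma)e^{Kt}n^{-1/p}$. Since $\E[\calW_1(\mu^N_t,\widehat\mu^N_t)]\leq\mathsf e(t)+1/N$, the theorem follows from \eqref{hat LLN}.
\end{proof}

\appendix

\section{The nonlinear process}\label{AppA}

\begin{proof}[Proof of Proposition \ref{wellposed}]
As in \cite{FM}, we use the sliced distance
$$\mathcal S(\eta,\eta')=\int_\T\calW_1(\eta(r,\cdot),\eta'(r,\cdot))\,dr$$
between measures with uniform $r$-marginal. Given a flow $(\eta_t)_{t\leq T}$ of such measures, let $(r,Z_t)$ be the process that starts with law $\mu_0$, moves under the force $F[\eta_t]$, and draws its velocity from $w[\eta_t](r,\cdot)$ at rate $\bar\gamma$. Let $\mathcal T(\eta)_t$ be its law. By \ref{H1} and Jensen's inequality,
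\begin{equation}\label{second moment}
\frac d{dt}\E|Z_t|^2\leq K\Big(\E|Z_t|^2+\int|z|^2d\eta_t\Big)+\bar\gamma\Big(\int|v|^2d\eta_t-\E|V_t|^2\Big).
\end{equation}
So $\mathcal T$ preserves the set of flows with $\int|z|^2d\eta_t\leq Me^{(2K+\bar\gamma)t}$. This set is complete for the distance $\sup_t\mathcal S(\eta_t,\eta'_t)$.

Given two flows, couple the two processes with the same initial point, the same jump times and optimally coupled new velocities. The quantities $\sup_x|F[\eta](r,x)-F[\eta'](r,x)|$ and $\calW_1(w[\eta](r,\cdot),w[\eta'](r,\cdot))$ both have $r$-average at most $K\mathcal S(\eta,\eta')$. Gronwall's lemma gives
$$\mathcal S(\mathcal T(\eta)_t,\mathcal T(\eta')_t)\leq\E|Z_t-Z'_t|\leq K(1+\bar\gamma)e^{Kt}\int_0^t\mathcal S(\eta_s,\eta'_s)\,ds.$$
Hence a power of $\mathcal T$ is a contraction, and a fixed point exists. The last inequality only requires first moments, so it also proves uniqueness. At the fixed point, the last term of \eqref{second moment} vanishes, and the moment bound follows.
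\end{proof}

\section{Convergence of random measures for the Wasserstein distance}\label{AppB}

The proof of \cite[Theorem 1]{FG} uses independence only through a variance bound. We record the form that we need.

\begin{Prop}\label{LLN}
Let $k\geq1$ be an integer and $p>2$ a real number with $p\geq k$. Let $\xi$ be a random finite measure on $\R^k$ with deterministic total mass. Assume that there are a finite measure $\pi$ and $m>0$ such that, for all Borel sets $A$,
$$\E[\xi(A)]\leq\pi(A),\qquad\Var\xi(A)\leq\pi(A)/m.$$
Then, with $C$ depending only on $k$ and $p$,
$$\E\left[\calW_1(\xi,\E\xi)\right]\leq C\,m^{-1/p}\Big(\int(1+|y|^2)\,d\pi\Big)^{1-1/p}.$$
\end{Prop}

\begin{proof}
Let $S_0=(-1,1]^k$ and $S_q=(-2^q,2^q]^k\setminus(-2^{q-1},2^{q-1}]^k$ for $q\geq1$. Let $\mathcal P_l$ be the partition of $(-1,1]^k$ into $2^{kl}$ equal cubes. Lemmas 5 and 6 of \cite{FG} state that, for probability measures $\eta,\eta'$ on $\R^k$,
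$$\calW_1(\eta,\eta')\leq C\sum_{q\geq0}2^q\sum_{l\geq0}2^{-l}\sum_{F\in\mathcal P_l}\big|\eta(2^qF\cap S_q)-\eta'(2^qF\cap S_q)\big|.$$
By homogeneity, this holds for any two measures of equal finite mass.

We have $\E|\xi(A)-\E\xi(A)|\leq\min(2\pi(A),\sqrt{\pi(A)/m})$. Put $\epsilon_q=\pi(S_q)$. By the Cauchy--Schwarz inequality and $k\leq p$,
$$\E\left[\calW_1(\xi,\E\xi)\right]\leq C\sum_{q\geq0}2^q\sum_{l\geq0}2^{-l}\min\Big(\epsilon_q,\ 2^{pl/2}\sqrt{\epsilon_q/m}\Big).$$
Split the inner sum according to whether $2^{pl}$ is smaller or larger than $m\epsilon_q$. Since $p>2$, both parts are geometric sums bounded by $C\epsilon_q^{1-1/p}m^{-1/p}$. Finally, $\epsilon_q\leq4^{1-q}\int(1+|y|^2)\,d\pi$, and $\sum_q2^q4^{-q(1-1/p)}=\sum_q2^{-q(1-2/p)}$ is finite.
\end{proof}

\end{document}
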